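\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\vhi}{\varphi}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\Hdim}{HDim}
\DeclareMathOperator{\NE}{NE}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Intermediate dimensions of nonergodic directions]
{Intermediate Hausdorff dimensions for the nonergodic directions of barrier billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

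\begin{abstract}
For a rectangle divided by a wall with one opening, Cheung, Hubert and Masur proved that the nonergodic billiard directions form a set of Hausdorff dimension $0$ or $\frac12$. Chaika and Masur asked whether any other value occurs on a translation surface. We show that every value in $(0,\frac12)$ occurs once the wall is allowed a sequence of openings shrinking to one point. The tables unfold to double covers of the torus, of finite area and infinite genus. The dimension is the smaller root of $(1-2s)^2=\gamma s$, where $\gamma>0$ is a parameter of the wall. The question for compact surfaces is not settled here.
\end{abstract}
\maketitle

\section{Introduction}
Let $O\subset[0,\frac12]$ be a union of intervals. We write $P_O$ for the billiard table obtained from the rectangle $[0,\frac12]\times[0,1]$ by inserting a reflecting wall along $([0,\frac12]\setminus O)\times\{\frac12\}$. The components of $O$ are the \emph{openings}. The table unfolds to a double cover of the square torus, branched over the ends of the openings and their mirror images. Let $\NE(P_O)$ be the set of inverse slopes $\theta$ for which the directional flow is not ergodic with respect to area.

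The case of one opening $O=[0,\lambda/2)$ goes back to the skew products of Veech \cite{Ve}. Masur \cite{Ma} showed that on any compact translation surface the nonergodic directions have Hausdorff dimension at most $\frac12$, and Cheung \cite{Ch} showed that this bound is attained for Diophantine $\lambda$. Cheung, Hubert and Masur \cite{CHM} then treated all $\lambda$. The dimension is $\frac12$ if $\lambda$ is irrational and its convergents satisfy the P\'erez Marco condition $\sum_k q_k^{-1}\log\log q_{k+1}<\infty$, and it is $0$ otherwise.

Later computations have produced the same two numbers. Wei \cite{We1} extended the dichotomy to slits in arbitrary directions. Wei and Yang \cite{WY} obtained $\frac12$, for the non-uniquely ergodic directions, on the eigenforms of nonsquare discriminant in $\mathcal H(1,1)$ other than the decagon. After work of Athreya--Chaika \cite{AC}, Chaika--Masur \cite{CM} and Wei \cite{We2}, Gottlieb Fenves \cite{GF} proved that the dimension is $\frac12$ on almost every surface of every stratum of genus at least two. Chaika and Masur \cite[Question 1.8]{CM} ask whether some translation surface has a set of non-uniquely ergodic directions of dimension different from $0$ and $\frac12$.

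We show that such surfaces exist among barrier billiards, provided one accumulation point of openings is permitted.

\begin{theorem}\label{thm:main}
Let $0<s<\frac12$. There is a set $O$, consisting of a sequence of openings that accumulate only at $0$, such that
$$\Hdim\bigl(\NE(P_O)\cap I\bigr)=s$$
for every nonempty open interval $I$. The number of openings longer than $\eps$ is $O(\log^5(1/\eps))$.
\end{theorem}

With \cite{CHM}, this realizes all of $[0,\frac12]$. The same values are obtained for the non-uniquely ergodic directions, and the nonergodicity is not caused by trapped regions (Remark~\ref{rem:minimal}).

The surfaces in Theorem~\ref{thm:main} have finite area but infinite genus. The question in \cite{CM} concerns compact surfaces, and in that form we leave it open. What the theorem shows is that the dichotomy is not a property of double covers of tori, or of $\Z/2$-extensions of rotations, as such. It depends on the finiteness of the branch set, and it fails even when the branch points accumulate very sparsely.

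The walls are random. For each $\gamma>0$ we define a random set $O_\gamma$ in \S\ref{s:Ladders}, and Theorem~\ref{thm:main} follows from an exact formula.

\begin{theorem}\label{thm:formula}
Let $s\in(0,\frac12)$ be determined by
\begin{equation}\label{eq:gamma}
\gamma=\frac{(1-2s)^2}{s},\qquad\text{that is,}\qquad s=\frac{4+\gamma-\sqrt{\gamma^2+8\gamma}}{8}.
\end{equation}
Almost surely, $\Hdim(\NE(P_{O_\gamma})\cap I)=s$ for every nonempty open interval $I$.
\end{theorem}

\subsection{Sketch of the upper bound}
Let $q_n$ be the denominators of the convergents of $\theta$. A slit of length $\lambda$ is compatible with nonergodicity only if $q_n\lambda$ is close to an integer. For a fixed slit the required accuracy need only be summable in $n$, and meeting it costs no dimension. This is why the value $\frac12$ is so stable.

We make the required accuracy exponentially small. At a sparse sequence of scales $e^{-T}$ we insert a \emph{ladder} of openings of lengths $2\mu,4\mu,\dots,N\mu$, where $N\approx e^{\gamma T}$ and $N\mu\approx e^{-T}$. If each rung times $q_n$ is within $\frac14$ of an integer, then $2q_n\mu$ is within $1/N$ of an integer. Each rung is repeated at random positions, so that different rungs cannot cancel (Proposition~\ref{prop:necessary}).

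Once $q_n$ passes $e^T$, every large partial quotient of $\theta$ therefore costs a factor $e^{-\gamma T}$ in the number of admissible directions. One can pay less often by using larger partial quotients, but these confine $\theta$ to very short intervals. In \S\ref{s:Upper} we show that no way of balancing the two effects does better than \eqref{eq:gamma}.

\subsection{Sketch of the lower bound}
Lemma~\ref{lem:sufficient} is a quantitative form of Veech's criterion for nonergodicity, with a bound that can be summed over infinitely many slits. As in \cite{Ch} and \cite{CHM}, we apply it along the branches of a tree. The optimal strategy after the scale $e^T$ is to take partial quotients of the constant size $e^{\ell T}$, where $\ell=(1-2s)/s$. In \S\ref{s:Cantor} we compute the dimension of a Cantor set with this shape. In \S\ref{s:Tree} we use transference and the randomness of the lengths $\mu$ to show that most vertices of the tree have enough children. Discarding the other vertices on average over a parameter is similar in spirit to \cite{GF}. The proof is completed in \S\ref{s:Lower}.

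\section{Slits and coboundaries}\label{s:Cocycle}
In this section we pass to a skew product and prove two estimates for a single slit.

\begin{notation}
Let $\T=\R/\Z$, and let $\|x\|$ be the distance from $x$ to $\Z$. For measurable $f:\T\to\Z/2$, let $|f|$ be the measure of $\{f=1\}$. Then $|f+g|$ is a complete metric on such functions modulo null sets. Put
$$\partial_uf(x)=f(x+u)+f(x),\qquad S_k^\theta f(x)=\sum_{i=0}^{k-1}f(x+i\theta),$$
so that $\partial_\theta S^\theta_kf=S_k^\theta\partial_\theta f=\partial_{k\theta}f$. For $u,v\in\R$, let $\chi[u,v]$ count modulo $2$ the preimages of a point of $\T$ in the interval between $u$ and $v$. Thus $\chi[u,v]+\chi[v,w]=\chi[u,w]$ and $|\chi[u,v]|\le|u-v|$.
\end{notation}

Unfolding the vertical sides of $P_O$ turns the horizontal position of the ball into a point of $\T$. At each visit to the middle line, record this point and the half of the table that the ball is about to enter. The return time is constant, and the return map is
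$$(x,i)\mapsto(x+\theta,\ i+\vhi(x+\theta)),\qquad \vhi=\mathbf 1_{O\cup(-O)}.$$
For irrational $\theta$, this map is nonergodic if and only if $\vhi$ is a \emph{coboundary}, meaning that $\vhi=\partial_\theta\psi$ for some measurable $\psi$. The condition depends only on $\theta$ modulo $1$. Rational $\theta$ do not affect the dimension, so from now on $\theta\in(0,1)$ is irrational.

Write $a_n$ for the partial quotients of $\theta$, $p_n/q_n$ for its convergents, and $\eta_n=q_n\theta-p_n$. We start from $q_{-1}=0$, $\eta_{-1}=-1$, $q_0=1$ and $\eta_0=\theta$. We use the following standard facts \cite{Kh}:
$$\frac1{2q_{n+1}}\le|\eta_n|\le\frac1{q_{n+1}},\qquad |\eta_{n}|<|\eta_{n-1}|\le\|k\theta\|\quad(0<|k|<q_n).$$
We also use the Denjoy--Koksma inequality: an arc $J$ contains $q_n|J|$ of the points $x+i\theta$, $0\le i<q_n$, up to an error of at most $2$.

The first estimate makes the criterion of \cite{Ve} quantitative. See also \cite{GP} for the use of Ostrowski expansions in this problem.

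\begin{lemma}\label{lem:sufficient}
Let $0<\mu\le\frac12$ and suppose $\sum_{n\ge0}\|q_n\mu\|<\infty$. Then $\chi[0,2\mu]=\partial_\theta\psi$ for some $\psi$ with $|\psi|\le3\sum_{n\ge0}\|q_n\mu\|$.
\end{lemma}
\begin{proof}
Choose $h_n\equiv q_n\mu\pmod 1$ with $|h_n|=\|q_n\mu\|$, taking $h_{-1}=0$ and $h_0=\mu$. Then $b_n=h_{n+1}-a_{n+1}h_n-h_{n-1}$ is an integer. Put
$$y_n=(-1)^{n+1}(h_n\eta_{n-1}-h_{n-1}\eta_n).$$
We have $y_0=\mu$ and $y_n\to0$. The recurrence $\eta_{n+1}=a_{n+1}\eta_n+\eta_{n-1}$ gives $y_n-y_{n+1}=\pm b_n\eta_n$. Hence $\chi[0,2\mu]=\sum_n\chi[2y_{n+1},2y_n]$.

Divide the interval of the $n$th term into $2|b_n|$ pieces of length $|\eta_n|$, and keep every second piece. For one of the two ways of doing this, the sum $f_n$ of the kept pieces satisfies
$$\chi[2y_{n+1},2y_n]=\partial_{\eta_n}f_n=\partial_\theta S^\theta_{q_n}f_n.$$
Moreover,
$$|S^\theta_{q_n}f_n|\le q_n|b_n||\eta_n|\le\frac{|b_n|}{a_{n+1}}\le|h_{n+1}|+|h_n|+|h_{n-1}|.$$
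So $\psi=\sum_nS^\theta_{q_n}f_n$ converges and has the required properties.
\end{proof}

The second estimate goes in the opposite direction.

\begin{lemma}\label{lem:distance}
Let $q=q_n\ge2$, let $\lambda\in\R$, and put $h=S_q^\theta\chi[0,\lambda]$. Then
$$\min(|h|,1-|h|)\ge\tfrac13\|q\lambda\|.$$
\end{lemma}
\begin{proof}
Let $U=\{-i\theta:0\le i<q\}$. Let $u=\|\lambda-b\theta\|$, where $b$ minimizes this quantity subject to $|b|<q$. If $u>0$, then $h$ changes value at each of the $2q$ points of $U\cup(U+\lambda)$. These points are at least $\min(u,1/2q)$ apart, so each value is taken on a set of measure at least $\min(qu,\frac12)$. This proves the lemma when $qu\ge\frac13\|q\lambda\|$.

Otherwise choose $\lambda'\equiv b\theta\pmod1$ with $|\lambda-\lambda'|=u$, and put $h'=S_q^\theta\chi[0,\lambda']$. Then $|h+h'|\le qu$. The function $h'$ changes value at the points of $U\triangle(U+b\theta)$. This set is $B\cup(B+\eta_n)$, where $B$ consists of $|b|$ consecutive points of an orbit. The points of $B$ are at least $|\eta_{n-1}|>|\eta_n|$ apart. Thus, up to a constant, $h'$ is the indicator of $|b|$ disjoint arcs of length $|\eta_n|$. Therefore
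$$\min(|h'|,1-|h'|)=\|b\eta_n\|=\|q\lambda'\|\ge\|q\lambda\|-qu,$$
and $\min(|h|,1-|h|)\ge\|q\lambda\|-2qu\ge\frac13\|q\lambda\|$.
\end{proof}

\begin{remark}\label{rem:minimal}
For irrational $\theta$, every invariant probability measure of the skew product projects to Lebesgue measure and hence is absolutely continuous. So ergodicity and unique ergodicity coincide.

Suppose now that the openings accumulate only at $0$, and let $x\ne0$ be a discontinuity of $\vhi$. For all but countably many $\theta$, the orbit of $x$ contains neither $0$ nor another discontinuity. Take such a $\theta$, and suppose $\vhi=\partial_\theta\psi$ with $\psi$ essentially constant on some arc. Both half-orbits of $x$ enter that arc. Following them back to $x$ and to $x+\theta$ shows that $\psi$ is essentially constant near these two points, which contradicts the discontinuity of $\vhi$ at $x$. Thus both ergodic components have full support, and almost every trajectory is dense.
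\end{remark}

\section{Ladders of openings}\label{s:Ladders}
We now define the wall and derive a necessary condition for nonergodicity. Fix $\gamma>0$, and let $s$ be given by \eqref{eq:gamma}. Implied constants may depend on $\gamma$. Put $T_1=16$ and
$$T_{j+1}=T_j^2,\qquad L_j=\left\lceil\frac{\gamma T_j}{\log2}\right\rceil,\qquad N_j=2^{L_j},\qquad \eps_j=\frac4{N_j}.$$
Thus $e^{\gamma T_j}\le N_j\le2e^{\gamma T_j}$.

\begin{definition}
Choose the following numbers independently and uniformly:
$$\mu_j\in\left[\frac{e^{-T_j}}{N_j},\frac{2e^{-T_j}}{N_j}\right],\qquad x_{j,l,p}\in\left[\frac1{T_j},\frac2{T_j}\right],$$
where $j\ge1$, $1\le l\le L_j$ and $1\le p\le T_j^4$. The \emph{$j$th ladder} consists of the intervals $[x_{j,l,p},\,x_{j,l,p}+2^l\mu_j)$. Let $O_\gamma$ be the set of points that lie in an odd number of intervals of the ladders.
\end{definition}

The $j$th ladder has $O(T_j^5)$ intervals, each of length at most $2e^{-T_j}$. It lies in $[1/T_j,3/T_j]$, so different ladders are disjoint. It follows that $O_\gamma$ has the geometric properties stated in Theorem~\ref{thm:main}. The cocycle is
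\begin{equation}\label{eq:phi}
\vhi=\sum_{j,l,p}\Bigl(\chi[x_{j,l,p},\,x_{j,l,p}+2^l\mu_j]+\chi[-x_{j,l,p}-2^l\mu_j,\,-x_{j,l,p}]\Bigr).
\end{equation}

Call $(\theta,q,k,l)$ \emph{$j$-critical} if $q$ and $k$ are denominators of convergents of $\theta$, $1\le l\le L_j$, and, with $T=T_j$,
$$T^2\le k\le e^{T/2},\qquad e^T\le q\le e^{T^3},\qquad\|q\,2^l\mu_j\|\ge\tfrac14.$$

\begin{lemma}\label{lem:concentration}
Let $j$ be large. Fix the lengths $\mu_i$ and a $j$-critical quadruple. With respect to the random positions,
$$\Prob\left(|S_q^\theta\vhi|\le\tfrac18\right)\le\exp(-T_j^4/20000).$$
\end{lemma}
\begin{proof}
Write $T=T_j$, $\lambda=2^l\mu_j$, $h=S_q^\theta\chi[0,\lambda]$ and $m=10/T^4$. By Lemma~\ref{lem:distance}, the mean of $|\partial_uh|$ over $u\in\T$ is $2|h|(1-|h|)\ge\frac1{12}$. The function $u\mapsto|\partial_uh|$ is continuous and vanishes at $0$. So we can fix $u$ such that $g=\partial_uh$ has $|g|=m$. In integrals we regard $g$ as taking the real values $0$ and $1$.

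We first check that $g$ is evenly spread. Since $|\partial_\theta h|=|\partial_{q\theta}\chi[0,\lambda]|\le2/q$, we have $|\partial_{i\theta}g|\le4i/q$. Let $J$ be an arc of length at least $1/T$. Averaging over $0\le i<k$ and using the Denjoy--Koksma inequality gives
\begin{equation}\label{eq:spread}
\begin{split}
\int_Jg&=\int_\T g(y)\,\frac1k\sum_{i<k}\mathbf 1_J(y+i\theta)\,dy+O(k/q)\\
&=m|J|\bigl(1+O(1/T)\bigr).
\end{split}
\end{equation}

Condition on all positions other than $x_p=x_{j,l,p}$, $1\le p\le T^4$. By \eqref{eq:phi},
$$\partial_uS_q^\theta\vhi=F+\sum_pG_{x_p},\qquad G_x(y)=g(y-x)+g(y+x+\lambda),$$
where $F$ is now a fixed function. Let $x$ be uniform in $[1/T,2/T]$. By \eqref{eq:spread}, each of the two terms of $G_x(y)$ equals $1$ with probability $m(1+O(1/T))$. Let $\pi'(y)$ be the probability that both do. Using \eqref{eq:spread} again,
$$\int\pi'(y)\,dy=\int g(y)\,\E\,g(y+2x+\lambda)\,dy\le2m^2.$$
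Hence $\pi'(y)\le m/2$ outside a set of measure $4m$. Off that set, $\pi(y)=\Prob(G_x(y)=1)$ lies in $[m/2,3m]$, and $\sum_pG_{x_p}(y)$ takes each of its two values with probability at least
$$\tfrac12\bigl(1-(1-2\pi(y))^{T^4}\bigr)\ge\tfrac12(1-e^{-10}).$$
So $Y=|F+\sum_pG_{x_p}|$ has expectation at least $0.45$.

Changing one $x_p$ changes $Y$ by at most $4m$. McDiarmid's inequality \cite{Mc} states that a function of $P$ independent variables, each able to change it by at most $b$, falls $t$ below its mean with probability at most $\exp(-2t^2/Pb^2)$. With $t=0.2$ it gives $\Prob(Y\le\frac14)\le\exp(-T^4/20000)$. Finally, $Y\le2|S_q^\theta\vhi|$.
\end{proof}

Recall that $\theta$ is Diophantine if $q_{n+1}\le q_n^\kappa$ for some $\kappa$ and all large $n$. By Jarn\'ik's theorem the remaining $\theta$ form a set of dimension zero \cite{Fa}.

\begin{proposition}\label{prop:necessary}
Almost surely the following holds. If $\theta\in\NE(P_{O_\gamma})$ is Diophantine, then for all sufficiently large $j$,
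\begin{equation}\label{eq:necessary}
\|2q_n\mu_j\|\le\eps_j\quad\text{whenever }q_n\le\exp(T_j^3).
\end{equation}
\end{proposition}
\begin{proof}
Fix the lengths $\mu_i$ and write $T=T_j$. Divide $(0,1)$ into $\lceil e^{3T^3}\rceil$ equal cells. For each cell and each $(q,k,l)$, choose one $\theta_*$ in the cell making $(\theta_*,q,k,l)$ $j$-critical, if there is one. This gives at most $e^{5T^3}$ quadruples. By Lemma~\ref{lem:concentration} and Borel--Cantelli, almost surely all of them satisfy $|S_q^{\theta_*}\vhi|>\frac18$ once $j$ is large.

The first $j+1$ ladders contribute $O(T^{10})$ discontinuities to $\vhi$. The other ladders have total length $O(T^{20}e^{-T^4})$. So for $\theta$ in the cell of $\theta_*$,
$$|S_q^\theta\vhi+S_q^{\theta_*}\vhi|=O\bigl(q^2T^{10}e^{-3T^3}+qT^{20}e^{-T^4}\bigr),$$
which tends to zero. Hence, for large $j$, \emph{every} $j$-critical quadruple satisfies $|S_q^\theta\vhi|>\frac1{10}$.

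Now let $\theta$ be Diophantine with $\vhi=\partial_\theta\psi$. Then $|S^\theta_{q_n}\vhi|=|\partial_{\eta_n}\psi|\to0$, so for large $j$ no $j$-critical quadruple begins with $\theta$. On the other hand, for large $j$ some denominator $k$ of $\theta$ lies in $[T^2,e^{T/2}]$. It follows that
$$\|q_n2^l\mu_j\|<\tfrac14\qquad(1\le l\le L_j,\quad e^T\le q_n\le e^{T^3}).$$
Since $\|2y\|=2\|y\|$ when $\|y\|<\frac14$, this gives $2^{L_j-1}\|2q_n\mu_j\|<\frac14$, which implies \eqref{eq:necessary}. If $q_n<e^T$, then $2q_n\mu_j\le\eps_j$ by the choice of $\mu_j$.
\end{proof}

\section{Hausdorff dimension at most $s$}\label{s:Upper}
In this section we cover the directions satisfying \eqref{eq:necessary}. Throughout, $j$ is large enough that $\eps_j<\frac1{10}$.

A \emph{word} is a finite, possibly empty, sequence $\ba=(a_1,\dots,a_n)$ of positive integers. It determines $q_0,\dots,q_n$, and we write $p(\ba)/q(\ba)=p_n/q_n$. At most $2K$ words have $q(\ba)=K$. The word is \emph{$j$-admissible} if $\|2q_m\mu_j\|\le\eps_j$ for all $m\le n$.

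Put $\hat q_m=\max(q_m,e^{T_j})$ and $\kappa_m=\hat q_{m+1}/\hat q_m$. Call the step from $m$ to $m+1$ \emph{short} if $\kappa_m\le1/4\eps_j$, and \emph{long} otherwise. Define
$$D_j(\ba)=\sum_{\text{short steps}}\log\kappa_m+\sum_{\text{long steps}}\log\frac1{10\eps_j}.$$

\begin{lemma}\label{lem:prob}
A word $\ba$ is $j$-admissible with probability at most $4e^{-D_j(\ba)}$.
\end{lemma}
\begin{proof}
Write $\eps=\eps_j$. The variable $y=2\mu_j$ is uniform on an interval of length $\eps e^{-T_j}/2$. We cover the set of $y$ satisfying the conditions up to index $m$ by $\nu_m$ intervals of length $2\eps/\hat q_m$. While $q_m\le e^{T_j}$, we take $\nu_m=1$.

Suppose $q_{m+1}>e^{T_j}$. The set $\{\|q_{m+1}y\|\le\eps\}$ consists of intervals of length $2\eps/q_{m+1}$ centered at the multiples of $1/q_{m+1}$. An interval of length $2\eps/\hat q_m$ meets at most $\lfloor2\eps\kappa_m+2\eps\rfloor+1$ of them. This number is $1$ for a short step and at most $10\eps\kappa_m$ for a long one. The probability is therefore at most
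$$\frac{4\nu_ne^{T_j}}{\hat q_n}=\frac{4\nu_n}{\prod_m\kappa_m}\le4e^{-D_j(\ba)}.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:sum}
For each $\eta>0$ there is $C$ such that, for all large $j$,
$$\sum_{\ba}e^{-D_j(\ba)}q(\ba)^{-1-\eta}\le Ce^{2T_j}.$$
\end{lemma}
\begin{proof}
Let $C_\eta=\sum_{\mathbf b}q(\mathbf b)^{-2-\eta}+\sum_{a\ge1}a^{-1-\eta}$, where $\mathbf b$ runs over all words. This is finite.

At most $3e^{2T_j}$ words have $q(\ba)\le e^{T_j}$. Every other word consists of such a word, one letter $a$ that takes the denominator past $e^{T_j}$, and a remainder. The letter contributes a factor at most $a^{-1-\eta}$ to the summand. The remainder alternates between blocks of short steps, possibly empty, and single long steps. A block $\mathbf b$ multiplies the denominator by at least $q(\mathbf b)$, so it contributes at most $q(\mathbf b)^{-2-\eta}$. A long step with letter $a$ contributes at most $10\eps_ja^{-1-\eta}$. The sum is thus at most
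$$3e^{2T_j}\Bigl(1+C_\eta^2\sum_{k\ge0}(10\eps_jC_\eta^2)^k\Bigr),$$
and $\eps_j\to0$.
\end{proof}

Fix $\sigma\in(s,\frac12)$ and put $\beta=1-2\sigma$. The function $(1-2x)^2/x$ decreases on $(0,\frac12)$, so $\beta^2/\sigma<\gamma$. Choose $c>0$ with
\begin{equation}\label{eq:c}
\beta(\beta+c)/\sigma<\gamma-2c,
\end{equation}
and put
$$\Delta=\frac{\beta+c}\sigma,\qquad c'=\min\Bigl(2\sigma,\frac c\Delta\Bigr),\qquad R=1+\frac{\beta+c}{c'}+\Delta.$$
Let $J_j(\ba)$ be the closed interval with center $p(\ba)/q(\ba)$ and radius $\rho_j(\ba)$, where
$$\rho_j(\ba)^\sigma=\frac{e^{D_j(\ba)-cT_j}}{q(\ba)}.$$
The next lemma is deterministic. It is the source of the formula \eqref{eq:gamma}.

\begin{lemma}\label{lem:cover}
For all large $j$, every irrational $\theta\in(0,1)$ has an initial word $\ba$ with $q(\ba)\le e^{RT_j}$ and $\theta\in J_j(\ba)$.
\end{lemma}
\begin{proof}
Suppose not. Write $T=T_j$ and
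$$t_n=\frac{\log q_n}T,\qquad \Phi_n=\beta t_n-\frac{D_j(a_1,\dots,a_n)}T+c.$$
If $t_n\le R$, then $\rho_j(a_1,\dots,a_n)<|\theta-p_n/q_n|\le1/q_nq_{n+1}$. Taking logarithms,
\begin{equation}\label{eq:step}
0\le\sigma(t_{n+1}-t_n)<\Phi_n.
\end{equation}
We show by induction that for all $n$,
\begin{equation}\label{eq:induct}
t_n\le R\quad\text{and}\quad\Phi_n\le\beta+c-c'\max(t_n-1,0).
\end{equation}
This contradicts $t_n\to\infty$.

The case $n=0$ is clear. Assume \eqref{eq:induct} for $n$. By \eqref{eq:step} we have $\Phi_n>0$, so $t_n\le1+(\beta+c)/c'$. Also $t_{n+1}-t_n\le\Delta$. Hence $t_{n+1}\le R$. For the bound on $\Phi_{n+1}$ there are four cases.
\begin{itemize}
\item If $t_{n+1}\le1$, then $\Phi_{n+1}=\beta t_{n+1}+c\le\beta+c$.
\item If the step is short and $t_n<1<t_{n+1}$, then $\Phi_{n+1}=\beta+c-2\sigma(t_{n+1}-1)$.
\item If the step is short and $t_n\ge1$, then $\Phi_{n+1}=\Phi_n-2\sigma(t_{n+1}-t_n)$.
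\item If the step is long, then $D_j$ increases by $\log(N_j/40)\ge(\gamma-c)T$. By \eqref{eq:c},
$$\Phi_{n+1}\le\Phi_n+\beta\Delta-\gamma+c\le\Phi_n-c\le\Phi_n-c'(t_{n+1}-t_n).$$
\end{itemize}
In each case \eqref{eq:induct} holds for $n+1$.
\end{proof}

\begin{proposition}\label{prop:upper}
Almost surely, $\Hdim\NE(P_{O_\gamma})\le s$.
\end{proposition}
\begin{proof}
Let $\mathcal A_j$ be the set of words with $q(\ba)\le e^{RT_j}$ that are both $(j-1)$-admissible and $j$-admissible. Apply Lemma~\ref{lem:prob} to the independent variables $\mu_{j-1}$ and $\mu_j$. Then apply Lemma~\ref{lem:sum} with index $j-1$ and $\eta=c/4R$. For large $j$ we get
\begin{align*}
\E\sum_{\ba\in\mathcal A_j}\rho_j(\ba)^\sigma
&\le16e^{-cT_j}\sum_{q(\ba)\le e^{RT_j}}\frac{e^{-D_{j-1}(\ba)}}{q(\ba)}\\
&\le16C\exp\bigl(-\tfrac34cT_j+2T_{j-1}\bigr)\le e^{-cT_j/2}.
\end{align*}
So almost surely $\sum_j\sum_{\ba\in\mathcal A_j}\rho_j(\ba)^\sigma<\infty$. The set of points lying in $\bigcup_{\ba\in\mathcal A_j}J_j(\ba)$ for infinitely many $j$ then has zero $\sigma$-dimensional measure.

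For large $j$ we have $RT_j\le T_{j-1}^3$. By Proposition~\ref{prop:necessary} and Lemma~\ref{lem:cover}, the null set above contains every Diophantine $\theta\in\NE(P_{O_\gamma})\cap(0,1)$. Hence the dimension is at most $\sigma$. Let $\sigma$ decrease to $s$ along a sequence.
\end{proof}

\section{The shape of the Cantor set}\label{s:Cantor}
We turn to the lower bound. Here we prescribe the sizes of the denominators and the number of children at each level. The children themselves are chosen in \S\ref{s:Tree}.

Fix $\sigma\in(0,s)$ and an integer $m$ with $s/(1+2/m)>\sigma$. Put $\ell=(1-2s)/s$, so that
\begin{equation}\label{eq:ell}
\gamma=(1-2s)\ell,\qquad s(2+\ell)=1.
\end{equation}
Implied constants may now depend on $m$.

\subsection{Levels}
Let $\tau_j=T_j-\sqrt{T_j}$, and let $j_0$ be large. We define an increasing sequence $t_0=\tau_{j_0},t_1,t_2,\dots$ that passes through every $\tau_j$ with $j\ge j_0$. Starting from $\tau_j$, take $m$ steps of length $\ell T_j$. Then proceed to $\tau_{j+1}$ along a geometric progression with ratio in $[1+2/m,1+4/m]$. This is possible for large $j$ because $\tau_{j+1}/T_j\to\infty$.

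If $\tau_j\le t_n<\tau_{j+1}$, we say that step $n$ belongs to \emph{stage} $j=j(n)$. Stage $j$ has $O(\log T_j)$ steps, each of length $t_{n+1}-t_n\ge\ell T_j$. For a step of stage $j$ put
$$A_n=\exp\bigl(\gamma T_j+T_j^{3/4}\bigr),\qquad M_n=\left\lfloor\frac{e^{t_{n+1}-t_n}}{4A_n}\right\rfloor,\qquad W_n=M_0\cdots M_{n-1}.$$
Since $\ell>\gamma$, we have $M_n\ge2$ when $j_0$ is large.

\begin{lemma}\label{lem:count}
For all large $n$, $\log W_n\ge\sigma(t_n+t_{n+1})$.
\end{lemma}
\begin{proof}
In stage $j$ we have $\log M_n\ge t_{n+1}-t_n-\gamma T_j-2T_j^{3/4}$. The total loss in the stages before $j$ is $O(T_{j-1}\log T_{j-1})=o(T_j)$. So $\log W_n\ge(1-o(1))T_j$ when $t_n=\tau_j$.

By \eqref{eq:ell}, $\gamma T_j\le(1-2s)(t_{n+1}-t_n)$ in stage $j$. Therefore, throughout that stage,
$$\log W_n\ge(1-o(1))\bigl(T_j+2s(t_n-\tau_j)\bigr).$$
If $t_n=\tau_j+k\ell T_j$ with $0\le k<m$, then by \eqref{eq:ell} the last factor equals
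$$T_j(1+2sk\ell)=sT_j\bigl(2+(2k+1)\ell\bigr)\ge s(t_n+t_{n+1}).$$
In the other steps it is at least $2st_n\ge s(t_n+t_{n+1})/(1+2/m)$.
\end{proof}

\subsection{Trees}
A vertex of level $n$ will be a word whose denominator $q$ lies in $[e^{t_n},2e^{t_n}]$. Let $q_-$ be the preceding denominator of the word. The real numbers $a$ with $aq+q_-\in[e^{t_{n+1}},2e^{t_{n+1}}]$ form an interval of length at least $\frac12e^{t_{n+1}-t_n}$. Inside it, fix $M_n$ closed \emph{blocks} of length $A_n$, at mutual distances at least $A_n$.

We consider trees with one vertex of level $0$, in which each vertex of level $n$ has either no children or exactly $M_n$. In the second case the children are obtained by appending one integer from each block. Let $Z_n$ be the number of vertices of level $n$ divided by $W_n$. This sequence is nonincreasing; call its limit $Z$. Each infinite branch is the continued fraction of a number $\theta$. Let $K$ be the set of these numbers.

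The following argument is the usual mass distribution estimate; compare \cite[Chapter 4]{Fa}.

\begin{lemma}\label{lem:dimension}
If $Z>0$, then $\Hdim K\ge\sigma$.
\end{lemma}
\begin{proof}
Numbering the blocks identifies the infinite branches with a closed subset of $\prod_n\{1,\dots,M_n\}$ of uniform measure $Z$. This gives a measure $\nu$ on $K$ of total mass $Z$, in which each vertex of level $n$ has mass at most $1/W_n$.

The numbers below the child with last letter $a$ have the form $(px+p_-)/(qx+q_-)$ with $x\in[a,a+1]$. Here $qx+q_-\le4e^{t_{n+1}}$. So numbers below different children of a level $n$ vertex are at least
$$g_n=\tfrac1{32}A_ne^{-2t_{n+1}}$$
apart. The $g_n$ decrease to zero, and $M_ng_n\ge e^{-t_n-t_{n+1}}/256$.

Let $U$ be an interval with $g_n\le|U|<g_{n-1}$. It meets the numbers below at most one vertex of level $n$, and below at most $\min(M_n,2|U|/g_n)$ of its children. Hence
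$$\nu(U)\le\frac{M_n^{1-\sigma}(2|U|/g_n)^\sigma}{W_{n+1}}\le\frac{\bigl(512\,|U|\,e^{t_n+t_{n+1}}\bigr)^\sigma}{W_n}.$$
By Lemma~\ref{lem:count} this is $O(|U|^\sigma)$, and the mass distribution principle applies.
\end{proof}

\section{Choice of children}\label{s:Tree}
In this section we build a tree whose denominators are adapted to the ladders. For a step $n$ of stage $j$ and for $1\le i\le j$, put
$$\delta_{n,i}=\frac1{N_iT_j^5}.$$
We want the denominator $q'$ of every vertex of level $n+1$ to satisfy
\begin{equation}\label{eq:target}
\|q'\mu_i\|\le\delta_{n,i}\qquad(1\le i\le j(n)).
\end{equation}

We reveal the lengths $\mu_i$ gradually. For $i\le j(n)$, divide the range of $\mu_i$ into equal intervals. Their number is a power of two, chosen so that their length lies in
$$\bigl(\tfrac18\delta_{n,i}e^{-t_{n+1}},\ \tfrac14\delta_{n,i}e^{-t_{n+1}}\bigr].$$
Let $\F_{n+1}$ be the $\sigma$-algebra recording which interval contains $\mu_i$, for each $i\le j(n)$. Let $\F_0$ be trivial. These $\sigma$-algebras increase.

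Start from any fixed word of level $0$. Call a vertex of level $n$ \emph{fertile} if each of its blocks contains an integer $a$ such that $q'=aq+q_-$ satisfies \eqref{eq:target} throughout the current atom of $\F_{n+1}$. A fertile vertex receives the least such $a$ in each block. The other vertices have no children. The set of vertices of level $n$ is then $\F_n$-measurable.

\begin{lemma}\label{lem:fertile}
If $j_0$ is large, then conditionally on $\F_n$, each vertex of level $n$ fails to be fertile with probability at most $\exp(-\frac12T_{j(n)}^{3/4})$.
\end{lemma}
\begin{proof}
Write $j=j(n)$, $T=T_j$, $A=A_n$, $\delta_i=\delta_{n,i}$ and $r=j+1$. Put $h_i=q\mu_i$ for $i\le j$. Conditionally on $\F_n$, the $h_i$ are independent, and each is uniform on an interval of length at least $e^{-\sqrt T}\delta_i$. Indeed, if $\mu_i$ was partitioned at the previous step, the length is at least $\delta_{n-1,i}/8\ge\delta_i/8$. If it was not, the length is at least $e^{\tau_j-T_i}/N_i\ge e^{-\sqrt T}/N_i$.

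Consider the lattice $\Lambda\subset\R^r$ of vectors
$$\Bigl(\frac aA,\frac{ah_1+k_1}{\delta_1},\dots,\frac{ah_j+k_j}{\delta_j}\Bigr),\qquad a,k_i\in\Z.$$
Suppose its covering radius is at most $\frac12$. Then every block contains an integer $a$ with $\|ah_i+q_-\mu_i\|\le\delta_i/2$ for all $i$. Since $q'\le2e^{t_{n+1}}$, the quantity $q'\mu_i$ varies by at most $\delta_i/2$ on an atom of $\F_{n+1}$. So the vertex is fertile.

The dual lattice consists of the vectors
$$\bigl(A(k-\mathbf m\cdot\mathbf h),\ m_1\delta_1,\dots,m_j\delta_j\bigr),\qquad k\in\Z,\ \mathbf m\in\Z^j.$$
By Banaszczyk's transference theorem \cite{Ba}, the covering radius of a lattice in $\R^r$, multiplied by the length of a shortest nonzero dual vector, is at most $r/2$. As $A>r$, a vertex that is not fertile therefore has some $\mathbf m\ne0$ with
$$|m_i|\le r/\delta_i\quad(1\le i\le j),\qquad\|\mathbf m\cdot\mathbf h\|\le r/A.$$

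If $m_i\ne0$, the last inequality has conditional probability at most
$$\frac{2r}A\Bigl(1+\frac{2e^{\sqrt T}}{|m_i|\delta_i}\Bigr).$$
Since $\log(r/\delta_i)=O(T)$, the sum of this over the nonzero values of $m_i$ is at most $2re^{2\sqrt T}/A\delta_i$. Each other coordinate $m_l$ takes at most $3r/\delta_l$ values. Summing also over $i$, the probability of failure is at most
$$\frac{2rj(3r)^je^{2\sqrt T}}{A}\prod_{i\le j}\frac1{\delta_i}.$$
Finally, $j=O(\log\log T)$ and $\sum_{i<j}T_i=O(\sqrt T)$. The expression above is therefore $A^{-1}\exp(\gamma T+O(\sqrt T))$, which gives the lemma.
\end{proof}

\begin{lemma}\label{lem:survive}
We have $\Prob(Z>0)\to1$ as $j_0\to\infty$, uniformly in the word of level $0$.
\end{lemma}
\begin{proof}
We have $Z_0=1$. By Lemma~\ref{lem:fertile}, $\E(Z_n-Z_{n+1})\le\exp(-\frac12T_{j(n)}^{3/4})$. Hence
$$\Prob(Z=0)\le\E(1-Z)\le\sum_{j\ge j_0}O(\log T_j)\exp\bigl(-\tfrac12T_j^{3/4}\bigr).\qedhere$$
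\end{proof}

\section{Hausdorff dimension $s$}\label{s:Lower}
It remains to check that the branches of the tree give nonergodic directions.

\begin{lemma}\label{lem:inside}
For every choice of the positions $x_{j,l,p}$, we have $K\subset\NE(P_{O_\gamma})$.
\end{lemma}
\begin{proof}
Let $\theta\in K$, and let $q_k$ be its denominators. We claim that
\begin{equation}\label{eq:total}
\sum_iT_i^4N_i\sum_{k\ge0}\|q_k\mu_i\|<\infty.
\end{equation}
We split the terms into three groups.

First, take $i\ge j_0$ and $q_k\le2e^{\tau_i}$. These denominators sum to at most $8e^{\tau_i}$, because $q_{k+2}\ge2q_k$. As $N_i\mu_i\le2e^{-T_i}$, they contribute at most $16T_i^4e^{-\sqrt{T_i}}$, which is summable in $i$.

Second, for $i<j_0$ there are finitely many terms whose denominator comes from the word of level $0$.

In every other term, $q_k$ was produced by a step of some stage $j\ge i$. By \eqref{eq:target}, the term is at most $T_i^4/T_j^5\le1/T_j$. Stage $j$ accounts for $O(j\log T_j)$ such terms. This proves \eqref{eq:total}.

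Apply Lemma~\ref{lem:sufficient} with $\mu=2^{l-1}\mu_i$. Each slit of length $2^l\mu_i$ in \eqref{eq:phi} is $\partial_\theta$ of a function of measure at most $3\cdot2^{l-1}\sum_k\|q_k\mu_i\|$. There are $2T_i^4$ such slits for each $l\le L_i$. So the measures of all these functions add up to at most six times the sum in \eqref{eq:total}. The functions therefore sum to some $\psi$, and $\partial_\theta\psi=\vhi$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:formula} and \ref{thm:main}]
The upper bound is Proposition~\ref{prop:upper}.

For the lower bound, fix $\sigma<s$ and an open interval $I\subset(0,1)$. Choose a word all of whose infinite continuations lie in $I$. For any large $j_0$ we can append one letter to obtain a word with denominator in $[e^{\tau_{j_0}},2e^{\tau_{j_0}}]$. Take this word as the vertex of level $0$. By Lemmas~\ref{lem:dimension} and \ref{lem:inside},
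$$\Hdim\bigl(\NE(P_{O_\gamma})\cap I\bigr)\ge\sigma$$
whenever $Z>0$. By Lemma~\ref{lem:survive}, this inequality holds almost surely. Apply it to all rational $\sigma<s$ and all intervals with rational endpoints, and recall that $\NE(P_{O_\gamma})$ is invariant under integer translations. This proves Theorem~\ref{thm:formula}.

Given $s\in(0,\frac12)$, define $\gamma$ by \eqref{eq:gamma}. Almost every $O_\gamma$ then satisfies the conclusion of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
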